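\documentclass[11pt]{article}

\def\cS{\check S}

\title{Symmetry of Double Pyramidal\\ Central Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider central configurations in which all the particles but two lie in a hyperplane. If the segment joining these two particles crosses the convex hull of the others, we prove that the equality of their masses forces a mirror symmetry. If the masses differ, we decide which particle is closer to the hyperplane. This extends a theorem of Albouy, Fu and Sun from $n$ particles in dimension $n-2$ to any number of particles in any dimension, and from power laws to a much larger class of forces. For power laws in the plane, the crossing hypothesis is superfluous from five particles on, and the hypothesis on the masses is superfluous from seven particles on. In space, the crossing hypothesis cannot be removed.
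\end{abstract}

{\bf 1. Introduction.} Consider $n\geq3$ particles with positive masses $m_1,\dots,m_n$ and distinct positions $q_1,\dots,q_n$, which span a Euclidean affine space $E$. Let $M$ be the total mass, $q_G$ the centre of mass, and $r_{ik}=\|q_i-q_k\|$. The configuration is {\sl central} if, for some real $\lambda$ and all $i$,
$$\sum_{k\neq i}m_kS(r_{ik})(q_i-q_k)=\lambda(q_i-q_G).\eqno(1)$$
By a {\sl power law} we mean $S(r)=r^{2a}$ with $a<0$. Newton's law is $a=-3/2$, and point vortices correspond to $a=-1$. Unless otherwise stated, we only assume that
$$S\hbox{ is strictly decreasing and convex on }]0,+\infty[.$$
This also allows positive combinations of power laws, such as the Manev and Schwarzschild laws, and the Yukawa law $S(r)=(1+r)e^{-r}/r^3$.

Equation $(1)$ is the same as
$$\sum_{k\neq i}m_k\cS_{ik}(q_k-q_i)=0,\qquad \cS_{ik}=\cS(r_{ik}),\qquad \cS=S-\frac{\lambda}{M}.\eqno(2)$$
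It implies $\sum_{i<k}m_im_k\cS_{ik}r_{ik}^2=0$. So $\cS$ has a zero $r_0$, which is unique, and $\cS(r)$ has the sign of $r_0-r$.

We call the configuration a {\sl double pyramid} if its {\sl base} $q_3,\dots,q_n$ spans a hyperplane $H$ of $E$ which strictly separates the {\sl apexes} $q_1$ and $q_2$. Let $h_1$, $h_2$ be the distances from the apexes to $H$, and let $P$ be the point where $[q_1,q_2]$ crosses $H$. The double pyramid is {\sl proper} if $P$ is in the convex hull of the base. It is {\sl symmetric} if the reflection in $H$ exchanges the apexes. It is {\sl equilateral} if all the triangles $[q_1,q_2,q_k]$, $k\geq3$, are equilateral. Our main result is the following.

{\bf Theorem 1.} Let a central configuration be a proper double pyramid, with any number of particles and in any dimension. If $m_1=m_2$, it is symmetric. Suppose now that it is not equilateral. Then it is symmetric only if $m_1=m_2$. If $m_1<m_2$, then $m_1h_1<m_2h_2$, and
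$$\hbox{either}\quad r_{12}>r_0\hbox{ and }h_1<h_2,\qquad\hbox{or}\quad r_{12}<r_0\hbox{ and }h_1>h_2.$$
If moreover $S$ is a power law with $a\leq-1$, then
$$\frac{m_1}{m_2}<\frac{h_1}{h_2}<\frac{m_2}{m_1}.\eqno(3)$$

{\sl Remark 1.} A convex quadrilateral with diagonal $[q_1,q_2]$ is a proper double pyramid whose base is a simplex. By Lemma 3, such a double pyramid has $r_{12}>r_0$ and is not equilateral. So it is symmetric if and only if $m_1=m_2$, and $h_1<h_2$ if and only if $m_1<m_2$. For power laws, these statements are the theorems of Albouy, Fu and Sun \cite{AFS}. In their four-body setting, $(3)$ adds an estimate of the areas $|\Delta_{ijk}|$ of the triangles: if $a\leq-1$ and $m_1<m_2$, then
$$m_1/m_2<|\Delta_{134}|/|\Delta_{234}|<1.$$

{\sl Remark 2.} The alternative $r_{12}<r_0$, where the lighter apex is the farther one, does occur for Newton's law. The equilateral exception occurs for some power laws. The convexity of $S$ cannot be omitted: among the decreasing homogeneous laws $S=-r^\beta/\beta$, Theorem 1 is true exactly for the convex ones, those with $\beta\leq1$. Section 7 contains the examples.

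One would like to have Theorem 1 for all double pyramids, proper or not. This is false for four particles in the plane. But it becomes true for power laws in the plane as soon as there are more particles.

{\bf Theorem 2.} For any power law, consider a non-collinear central configuration with $q_3,\dots,q_n$ on a line $H$.

(i) If $n\geq5$ and the configuration is a double pyramid, proper or not, then it is not equilateral and all the conclusions of Theorem 1 hold. In particular, it is symmetric if and only if $m_1=m_2$.

(ii) If $n\geq7$, the configuration is necessarily a symmetric double pyramid, and $m_1=m_2$.

For Newton's law, neither of the bounds $5$ and $7$ can be lowered.

In space the answer is negative.

{\bf Theorem 3.} Let $a=-3/2$ and $5\leq n\leq473$, or let $a=-1$ and $n\geq5$. There is a three-dimensional central configuration of $n$ particles which is an asymmetric double pyramid with $m_1=m_2$. All its particles are vertices of its convex hull.

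We do not know if such examples exist for Newton's law when $n\geq474$.

The four-body theorem of \cite{AFS} completed partial results of Long and Sun \cite{LS} and of Perez-Chavela and Santoprete \cite{PS}. Tomar \cite{To} recently proved the uniqueness of the convex Newtonian four-body central configuration with given masses and cyclic order, which contains the symmetry statement for $n=4$, $a=-3/2$. These works rest on Dziobek's equations, which require the dimension to be $n-2$.

In lower dimensions, the results known to us concern special bases. Double pyramids with a concyclic base were studied by Zhang and Zhou \cite{ZZ}, Leandro \cite{Le1}, and Corbera and Llibre \cite{CL}. Ding, Wang, Wang and Xie \cite{DWWX} treated six bodies with a rhombus as the base, and showed in particular that apexes placed symmetrically on its axis have equal masses. Planar five-body configurations with three collinear particles were examined by Chen and Hsiao \cite{CH} and by Leandro \cite{Le2}. The latter proves the symmetry of some of them, and this may overlap with the case $n=5$ of Theorem 2.

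Our Lemmas 1 and 2 are modelled on Lemmas 1 and 2 of \cite{AFS}, the first of which goes back to Albouy. From that paper we take the ideas of following the sign of $r_{2k}^2-r_{1k}^2$ and of bounding this difference by its extreme value. The new point is that the bound describes a half-space. It passes from the base to its convex hull, whatever the signs of the $\cS_{ik}$, and Dziobek's equations are no longer needed.

{\bf 2. The equations of a double pyramid.} In Sections 2 and 3 we consider a central configuration which is a double pyramid, not necessarily proper. For a particle $k\geq3$, the component of $(2)$ normal to $H$ is $m_1h_1\cS_{1k}=m_2h_2\cS_{2k}$, that is,
$$\cS_{2k}=t\,\cS_{1k},\qquad\hbox{where}\quad t=\frac{m_1h_1}{m_2h_2}.\eqno(4)$$
We set
$$w_k=m_km_1h_1\cS_{1k}=m_km_2h_2\cS_{2k},\qquad W=\sum_{k\geq3}w_k.$$
We have $P=(h_2q_1+h_1q_2)/(h_1+h_2)$, so $h_1(q_2-q_1)=(h_1+h_2)(P-q_1)$. Equation $(2)$ for $i=1$, multiplied by $m_1h_1$, becomes
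$$\sum_{k\geq3}w_k(q_k-P)+\bigl(W+m_1m_2(h_1+h_2)\cS_{12}\bigr)(P-q_1)=0.$$
The first sum is parallel to $H$, while $P-q_1$ is not. Hence
$$\sum_{k\geq3}w_k(q_k-P)=0,\qquad W=-m_1m_2(h_1+h_2)\cS_{12}.\eqno(5)$$

If all the $w_k$ vanish, then $r_{1k}=r_{2k}=r_{12}=r_0$ and the double pyramid is equilateral. Conversely, if it is equilateral, then $W=m_1h_1\cS_{12}\sum_{k\geq3}m_k$. By $(5)$ this forces $r_{12}=r_0$, and all the $w_k$ vanish.

The function
$$\ell(q)=\|q-q_2\|^2-\|q-q_1\|^2$$
is affine, and its zero set is the perpendicular bisector of $[q_1,q_2]$. As $\ell(q_1)=-\ell(q_2)=r_{12}^2$, we find
$$\ell(P)=r_{12}^2\,\varphi(h_1/h_2),\qquad\hbox{where}\quad\varphi(x)=\frac{1-x}{1+x}.\eqno(6)$$
Applying the linear part of $\ell$ to $(5)$ gives
$$\sum_{k\geq3}w_k\ell(q_k)=W\ell(P)=m_1m_2r_{12}^2\,\cS_{12}\,(h_1-h_2).\eqno(7)$$

{\bf 3. The main lemmas}

{\bf Lemma 1.} Suppose that the double pyramid is not equilateral. It is symmetric if and only if $t=1$, and in this case $m_1=m_2$. If $t<1$, then $(r_{12}-r_0)(h_2-h_1)>0$.

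{\sl Proof.} If $t=1$, then $r_{1k}=r_{2k}$ for all $k\geq3$ by $(4)$. So $H$ is the perpendicular bisector of $[q_1,q_2]$. Then $h_1=h_2$, and $t=1$ gives $m_1=m_2$. Conversely, the symmetry implies $\cS_{1k}=\cS_{2k}$. One of these numbers is non-zero, so $t=1$.

Let $t<1$. If $w_k>0$, then $\cS_{1k}>\cS_{2k}$, so $r_{1k}<r_{2k}$ and $\ell(q_k)>0$. In the same way, $w_k<0$ implies $\ell(q_k)<0$. As the $w_k$ do not all vanish, the left-hand side of $(7)$ is positive. QED

For $0<t<1$, let $\Gamma$ be the set of points $q\neq q_1,q_2$ such that
$$\cS(\|q-q_2\|)=t\,\cS(\|q-q_1\|).$$
By $(4)$, it contains the base.

{\bf Lemma 2.} Let $0<t<1$. Then $\ell\leq r_0^2\,\varphi(t)$ on $\Gamma$. For a power law with $a\leq-1$, we even have $\ell\leq r_0^2\,\varphi(\sqrt t)$ on $\Gamma$.

{\sl Proof.} Let $q\in\Gamma$ and $r_i=\|q-q_i\|$, $i=1,2$. By the convexity of $S$,
$$S(r_2)=tS(r_1)+(1-t)S(r_0)\geq S\bigl(tr_1+(1-t)r_0\bigr).$$
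So $r_2\leq tr_1+(1-t)r_0$, and
$$\ell(q)\leq\bigl(tr_1+(1-t)r_0\bigr)^2-r_1^2=\frac{1-t}{1+t}\Bigl(r_0^2-\bigl((1+t)r_1-tr_0\bigr)^2\Bigr).$$
This proves the first claim. For the second one, we choose the unit of length so that $r_0=1$. Now $S$ is an increasing convex function of $r^{-2}$, and the same argument gives $r_2^{-2}\geq tr_1^{-2}+1-t$. With $v=t+(1-t)r_1^2$, this reads $r_2^2\leq r_1^2/v$. Therefore
$$\ell(q)\leq\frac{r_1^2(1-v)}{v}=\frac{1+t-v-t/v}{1-t}\leq\frac{(1-\sqrt t)^2}{1-t}=\varphi(\sqrt t).$$
QED

{\bf Lemma 3.} If the double pyramid is proper and its base is affinely independent, then $r_{12}>r_0$. In particular it is not equilateral.

{\sl Proof.} Write $P=\sum_{k\geq3}p_kq_k$, with $p_k\geq0$ and $\sum_{k\geq3}p_k=1$. Suppose $r_{12}\leq r_0$. By $(5)$ and the affine independence, $W\leq0$ and $w_k=Wp_k\leq0$. So $r_{1k}\geq r_0$ and $r_{2k}\geq r_0$. Since $q_1/h_1+q_2/h_2=(1/h_1+1/h_2)P$, Equation $(2)$ for a particle $k\geq3$ can be written
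$$\sum_{j\geq3,\ j\neq k}\Bigl(m_km_j\cS_{kj}+\Bigl(\frac1{h_1}+\frac1{h_2}\Bigr)w_kp_j\Bigr)(q_j-q_k)=0.$$
Each coefficient vanishes, so $\cS_{kj}\geq0$ and $r_{kj}\leq r_0$. Write also $P=p_1q_1+p_2q_2$ with $p_1+p_2=1$. Expanding the squared distances around $P$, we get
$$\sum_{i\leq2}\,\sum_{k\geq3}p_ip_kr_{ik}^2=p_1p_2r_{12}^2+\sum_{3\leq k<j}p_kp_jr_{kj}^2.$$
The left-hand side is at least $r_0^2$, and the right-hand side is at most $r_0^2/4+r_0^2/2$. This is a contradiction. QED

{\bf 4. Proof of Theorem 1.} An equilateral double pyramid is symmetric, since $\ell$ vanishes on its base. We exclude this case from now on.

Suppose $t<1$. As $\ell$ is affine and $P$ is in the convex hull of the base,
$$\hbox{there is a point }z\in\Gamma\hbox{ such that }\ell(P)\leq\ell(z).\eqno(8)$$
This is our only use of the hypothesis that the double pyramid is proper. Lemma 1 leaves two cases.

In the first case, $r_{12}<r_0$ and $h_1>h_2$. Then $m_1h_1<m_2h_2$ gives $m_1<m_2$, and $(3)$ holds.

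In the second case, $r_{12}>r_0$ and $h_1<h_2$. By $(6)$, $(8)$ and Lemma 2,
$$r_{12}^2\,\varphi(h_1/h_2)\leq r_0^2\,\varphi(t)<r_{12}^2\,\varphi(t).$$
As $\varphi$ is decreasing, $h_1/h_2>t$, which means $m_1<m_2$. For a power law with $a\leq-1$, we get in the same way $(h_1/h_2)^2>t$, which is the first inequality in $(3)$. The second inequality is $t<1$.

So $t<1$ implies $m_1<m_2$. Exchanging the apexes, $t>1$ implies $m_1>m_2$. By Lemma 1, $t=1$ implies $m_1=m_2$. Consequently $m_1=m_2$ is equivalent to $t=1$, hence to the symmetry. Similarly $m_1<m_2$ is equivalent to $t<1$, and the two cases above give the remaining claims. QED

{\bf 5. Planar results.} In this section $S$ is a power law. Let $H$ be a line with Euclidean coordinate $u$. Let $q_1$, $q_2$ be at distances $h_1,h_2>0$ from $H$, with orthogonal projections $u_1$, $u_2$. For non-zero $A_1$, $A_2$ we set
$$G(u)=A_1(s_1^a-r_0^{2a})+A_2(s_2^a-r_0^{2a}),\qquad s_i=(u-u_i)^2+h_i^2.$$
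If $u_1\neq u_2$, these two points cut $H$ into an open segment $I_0$ and two open half-lines $I_1$ and $I_2$, ending at $u_1$ and $u_2$ respectively.

{\bf Lemma 4.} The function $G$ has at most four zeros, unless $u_1=u_2$, $h_1=h_2$ and $A_1=-A_2$. If $u_1\neq u_2$ and $A_1A_2<0$, then $G'$ vanishes at most twice on each of $I_1$ and $I_2$, and nowhere else.

{\sl Proof.} We have $G'=2a\bigl(A_1(u-u_1)s_1^{a-1}+A_2(u-u_2)s_2^{a-1}\bigr)$. Suppose first $u_1=u_2$. If $h_1=h_2$, then $G=(A_1+A_2)(s_1^a-r_0^{2a})$ and the claim is clear. If $h_1\neq h_2$, then $s_1/s_2$ is a strictly monotone function of $(u-u_1)^2$. So $G'$ has at most three zeros, and Rolle's theorem applies.

Suppose $u_1\neq u_2$. Then $G'$ does not vanish at $u_1$ or $u_2$, and its zeros are the solutions of
$$Q(u)=-\frac{A_2}{A_1},\qquad\hbox{where}\quad Q(u)=\frac{(u-u_1)s_1^{a-1}}{(u-u_2)s_2^{a-1}}.$$
We choose the coordinate so that $u_1=0$ and $u_2=-d<0$. We set $b=2-2a>2$, $X=h_1^2$ and $Y=d^2+h_2^2$. Then
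$$\frac{Q'}{Q}=\frac1u-\frac1{u+d}-\frac{bu}{s_1}+\frac{b(u+d)}{s_2}=\frac{\Pi(u)}{u(u+d)s_1s_2},$$
where
$$\Pi(u)=-(b-1)d\,u^4+C_3u^3+C_2u^2+(b+2)d^2Xu+dXY,$$
$$C_3=b(X-Y)-(b-2)d^2,\qquad C_2=d\bigl((2b+1)X-(b-1)Y\bigr).$$
If $X\leq Y$ then $C_3<0$. If $X>Y$ then $C_2>0$. In both cases the coefficients of $\Pi$ change sign exactly once. By Descartes' rule, $\Pi$ has exactly one positive root, which is simple.

Thus, going along $I_1$ from $u_1$ to infinity, $Q$ increases from $0$ to a maximum and then decreases to $1$. It takes each value at most twice on $I_1$, and only values greater than $1$ can be taken twice. Exchanging the indices, the same is true of $1/Q$ on $I_2$. As $Q<0$ on $I_0$, this proves the second claim, and shows that $Q$ takes each positive value at most three times on $H$.

The quartic $\Pi$ has a root in $I_1$ and a root in $I_2$, so it has at most two roots in $I_0$. Hence $Q$ also takes each negative value at most three times. In all cases $G'$ has at most three zeros, and $G$ has at most four. QED

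{\sl Proof of Theorem 2.} (i) Only two points of the plane form an equilateral triangle with $q_1$ and $q_2$, so the double pyramid is not equilateral. By Section 4, it is enough to prove $(8)$ when $t<1$. Take $A_1=-t$ and $A_2=1$. The zeros of $G$ are the points of $\Gamma\cap H$, and there are at least $n-2\geq3$ of them.

If $u_1=u_2$, then $\ell$ is constant on $H$ and $(8)$ holds. Otherwise, orient $H$ so that $u_2<u_1$. Then $\ell=s_2-s_1$ increases with $u$, and the coordinate $u_P$ of $P$ is in $I_0$. If $(8)$ is false, all the zeros of $G$ are in $J=]-\infty,u_P[$. By Lemma 4, $G'$ vanishes at most twice in $J$. By Rolle's theorem, $G$ has exactly three zeros, and the two zeros of $G'$ in $J$ lie strictly between consecutive ones. So the three zeros are simple, and $G$ has opposite signs near $-\infty$ and $+\infty$. But $G$ tends to $-(1-t)r_0^{2a}<0$ at both ends. This contradiction proves $(8)$.

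(ii) Let $y_i$ be the vector from the projection of $q_i$ on $H$ to $q_i$. For $k\geq3$, Equation $(2)$ gives
$$m_1\cS_{1k}\,y_1+m_2\cS_{2k}\,y_2=0.$$
If $y_1$ and $y_2$ are independent, or if exactly one of them is zero, the particles $q_3,\dots,q_n$ are all at distance $r_0$ from $q_1$, or all at distance $r_0$ from $q_2$. This is impossible for three collinear points. So the configuration is planar, and we may regard $y_1$, $y_2$ as non-zero numbers. With $A_i=m_iy_i$, the function $G$ has at least five zeros. Lemma 4 gives $u_1=u_2$, $|y_1|=|y_2|$ and $m_1y_1=-m_2y_2$. Thus $y_1=-y_2$ and $m_1=m_2$.

The optimality of the two bounds is shown by Examples 3 and 4 below. QED

{\bf 6. Proof of Theorem 3.} We start from a pyramid over a regular polygon, and push one vertex of the polygon slightly below the plane of the others. We take $\cS(r)=r^{2a}-1$ and $N=n-1\geq4$.

{\sl The pyramid.} Put masses $\mu_0,\dots,\mu_{N-1}$ at angles $\theta_0,\dots,\theta_{N-1}$ on a horizontal circle of radius $R$. Up to factors $\pm R$, the radial and tangential components of the sum in $(2)$ are
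$$\rho_j=\sum_{l\neq j}\mu_l\cS_{jl}\bigl(1-\cos(\theta_l-\theta_j)\bigr),\qquad\tau_j=\sum_{l\neq j}\mu_l\cS_{jl}\sin(\theta_l-\theta_j).$$
For $\mu_j=1$ and $\theta_j=2\pi j/N$, we have $\tau_j=0$ and $\rho_j=N(\kappa R^{2a}-1)$, where
$$\kappa=\frac1{2N}\sum_{l=1}^{N-1}\Bigl(2\sin\frac{\pi l}{N}\Bigr)^{2a+2}.\eqno(9)$$
For $a=-1$, $\kappa<1/2$. For $a=-3/2$, it is known that $\kappa<1$ if $N\leq472$ and $\kappa>1$ if $N\geq473$ (see \cite{MS,OXZ}). We choose $R$ such that $\kappa R^{2a}=1$. Under our hypotheses $R<1$, so we can add a particle $q_2$ above the plane, at distance $1$ from all the vertices. The resulting pyramid $q^0$ satisfies $(2)$ for any $m_2$. We call $q_1$ one of the vertices, and $q_3,\dots,q_n$ the others.

{\sl Reduction to the polygon.} Let $F_i=m_i\sum_{k\neq i}m_k\cS_{ik}(q_k-q_i)$. The system of vectors $F=(F_1,\dots,F_n)$ belongs to the space ${\cal B}(q)$ of systems with zero sum and zero torque. Near $q^0$ this space has dimension $3n-6$ and depends continuously on $q$. So $F=0$ if and only if the orthogonal projection of $F$ on ${\cal B}(q^0)$ is zero.

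We put $q_1$ at height $-\varepsilon$, keep $q_3,\dots,q_n$ at height $0$, and impose $m_2=m_1$. The unknowns are the masses and horizontal positions of the $N$ vertices, and the position of $q_2$. As $F$ vanishes at the pyramid, its differential there, with respect to the unknowns, takes its values in ${\cal B}(q^0)$. We claim that it is onto. The implicit function theorem then gives a central configuration near $q^0$, with positive masses, for each small $\varepsilon>0$. It has $h_1=\varepsilon<h_2$, and all the properties required in Theorem 3.

A radial displacement of one vertex changes its distance to $q_2$ to first order. It therefore changes the vertical component of $F$ at this vertex, and at no other vertex. So it is enough to reach the elements of ${\cal B}(q^0)$ which are horizontal at the $N$ vertices. Having zero sum and zero torque, such an element vanishes at $q_2$. To reach these elements we vary the $\mu_j$, the $\theta_j$ and $R$, keeping $q_2$ at distance $1$ from the circle. Then $q_2$ contributes nothing to $F$, and the variation of $F$ is given by $(\delta\rho_j,\delta\tau_j)$.

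We complexify and decompose into Fourier modes $e^{ik\theta_j}$, with $k$ modulo $N$. The vanishing of the torque is one condition on the mode $0$. The vanishing of the sum is one condition on each of the modes $\pm1$. So we need a non-zero image in the modes $0$, $\pm1$, and a two-dimensional image in each of the other modes.

{\sl The modes $0$ and $\pm1$.} The variation of $R$ gives $\delta\rho_j\neq0$ in the mode $0$. From now on, sums run over $l=1,\dots,N-1$. Since $\rho_0=0$ and $r_{0l}^2=2R^2(1-\cos\theta_l)$, the variation $\delta\mu_l=e^{\pm i\theta_l}$ gives
$$\delta\rho_0=\sum\cS_{0l}(1-\cos\theta_l)\cos\theta_l=\sum\cS_{0l}(1-\cos\theta_l)\frac{1-r_{0l}^2}{2R^2}.$$
This is positive, because $\cS_{0l}$ has the sign of $1-r_{0l}$, and the $r_{0l}$ are not all equal when $N\geq4$.

{\sl The modes $2\leq k\leq N-2$.} Here the constant $-1$ in $\cS$ contributes nothing, by the orthogonality of the modes. We set $\sigma=\sin(\theta/2)$ for $0<\theta<2\pi$. Up to a common positive factor, $S\cdot(1-\cos\theta)$ and $S\cdot\sin\theta$ are
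$$A(\theta)=\sigma^{2a+2},\qquad B(\theta)=\sigma^{2a+1}\cos(\theta/2).$$
They satisfy $A'=(a+1)B$ and $-B'=-(a+\frac12)\sigma^{2a}+(a+1)\sigma^{2a+2}$. Up to the same factor, the variation $\delta\mu_l=\xi e^{ik\theta_l}$, $\delta\theta_l=\eta e^{ik\theta_l}$ gives
$$\delta\rho_0=\alpha_k\xi+i(a+1)\beta_k\eta,\qquad\delta\tau_0=i\beta_k\xi+\omega_k\eta,$$
where
$$\alpha_k=\sum A(\theta_l)\cos k\theta_l,\qquad\beta_k=\sum B(\theta_l)\sin k\theta_l,$$
$$\omega_k=-\sum B'(\theta_l)(1-\cos k\theta_l).$$
We show that the determinant $D_k=\alpha_k\omega_k+(a+1)\beta_k^2$ is negative. For $a=-1$ this is clear, as $\alpha_k=-1$ and $\omega_k>0$.

Let $a=-3/2$ and $c_k=\sum\sigma(\theta_l)^{-3}(1-\cos k\theta_l)$. Then $0<\omega_k<c_k$. If $\alpha_k<0$ we are done. So we assume $\alpha_k\geq0$, and also $k\leq N/2$, since $\alpha_{N-k}=\alpha_k$ and $D_{N-k}=D_k$. It suffices to prove that $E_k=\beta_k^2-2\alpha_kc_k$ is positive. The addition formulas give
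$$c_{j+1}-c_j=2(\beta_j+\alpha_j)=2(\beta_{j+1}-\alpha_{j+1}).\eqno(10)$$
Hence $\beta_{j+1}-\beta_j=\alpha_j+\alpha_{j+1}$ and $\beta_{j+1}+\beta_j=c_{j+1}-c_j+\alpha_{j+1}-\alpha_j$, so that
$$E_{j+1}-E_j=(\alpha_j-\alpha_{j+1})(c_j+c_{j+1}-\alpha_j-\alpha_{j+1}).\eqno(11)$$
For $0\leq j<k$,
$$\alpha_j-\alpha_{j+1}=2\sum\sin\frac{(2j+1)\pi l}{N}=2\cot\frac{(2j+1)\pi}{2N}>0.$$
Thus $\alpha_0>\cdots>\alpha_k\geq0$. As $\beta_0=c_0=0$, Equation $(10)$ shows that $\beta_j$ and $c_j$ increase for $0\leq j\leq k$. In particular $c_{j+1}\geq c_1=2\alpha_0>\alpha_j+\alpha_{j+1}$ for $j<k$. So $(11)$ is positive for $0\leq j<k$, and $E_k>E_0=0$. QED

For $n=5$ we obtain a convex central configuration where two equal masses lie on the triangle crossed by the diagonal, and are not mirror images in the plane of the three other particles. So the five-body theorem of \cite{AFS} does not extend from the diagonal to this triangle.

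{\bf 7. Examples.} Each example is a solution of $(2)$. Except for the quadrilateral in Example 2, we take $r_0=1$. We write $g(r)=r\cS(r)$.

{\sl Example 1. Short diagonals and equilateral double pyramids.} Take a power law. Let the base be a regular $N$-gon of radius $R$ with masses $1/N$, where $N\geq473$, and put the apexes on its axis. With $T_i=\cS\bigl((R^2+h_i^2)^{1/2}\bigr)$ and $\kappa$ as in $(9)$, Equations $(2)$ reduce to
$$m_1=-\frac{h_2T_2}{g(r_{12})},\qquad m_2=-\frac{h_1T_1}{g(r_{12})},\qquad\cS_{12}\,(\kappa R^{2a}-1)-T_1T_2=0,$$
provided $r_{12}\neq1$. Let $a=-3/2$, so that $\kappa>1$. Choose $h_1>h_2$ with $h_1+h_2<1$. The last expression is positive at $R=(1-h_2^2)^{1/2}$ and negative at $R=\kappa^{1/3}$. At a zero between these values, $T_1$ and $T_2$ are negative, so the masses are positive. This is an asymmetric proper double pyramid with $r_{12}<r_0$.

The radius defined by $\kappa R^{2a}=1$ is less than $1/\sqrt2$ for $a=-1$ and greater than $1$ for $a=-3/2$. For some intermediate $a$ it equals $\sqrt3/2$. With $h_1=h_2=1/2$ we then get an equilateral double pyramid, which is central for all $m_1$ and $m_2$.

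{\sl Example 2. Laws which are not convex.} Let $\cS(r)=(1-r^\beta)/\beta$ with $\beta>1$. The maximum of $g$ is at $r_*=(\beta+1)^{-1/\beta}$, and $1/2<r_*<1$. Choose $h_1<r_*<h_2$ close to $r_*$ with $g(h_1)=g(h_2)$. Put $q_1$, $q_2$, $q_3$ on a line at $h_1$, $-h_2$, $0$, with $m_1=m_2=1$ and $m_3=-g(h_1+h_2)/g(h_1)>0$. This proper double pyramid is central and asymmetric.

Monotonicity alone does not suffice for quadrilaterals either. Take
$$q_1=(0,2),\qquad q_2=(0,-3),\qquad q_{3,4}=(\pm5/2,0),$$
with $m_1=m_2=1$ and $m_3=m_4=\mu=5/\sqrt{24}$. Then $(2)$ holds if $\cS_{13}=5/(4\mu)$, $\cS_{23}=5/(6\mu)$ and $\cS_{12}=\cS_{34}=-1$. As $r_{13}<r_{23}<r_{12}=r_{34}$, a decreasing $\cS$ can take these values.

{\sl Example 3. Theorem 2 (i) fails for $n=4$.} Four equal Newtonian masses have a central configuration formed by an isosceles, non-equilateral triangle and a particle inside it \cite{Al}. Let $[q_1,q_2]$ be one of the two equal sides. The line through the other two particles separates $q_1$ from $q_2$, and it is not an axis of symmetry.

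{\sl Example 4. Theorem 2 (ii) fails for $n=6$ and any $a<-1$.} This is a six-body analogue of a five-body configuration of \cite{CH}. We put unit masses at $(\pm c,h)$, masses $\mu$ at $(\pm e,0)$ and masses $\nu$ at $(\pm f,0)$, where $0<f<e$. Four particles are collinear, and the other two are on the same side of their line.

For $0\leq x<1$, define $U(x)$ and $V(x)$ by $U\mp V=(1\pm x)^{1/a}$. Both functions increase to infinity. With $p=-1/a\in]0,1[$,
$$U(x)=1+\frac{p(p+1)}{2}x^2+O(x^4),\qquad V(x)=px+O(x^3).$$
For $0\leq y<x<1$ we define $c>0$, $e$, $f$ and $h^2$ by
$$4c^2=\frac{V(x)^2-V(y)^2}{U(x)-U(y)},\qquad e=\frac{V(x)}{2c},\qquad f=\frac{V(y)}{2c},$$
$$h^2=U(x)-c^2-e^2=U(y)-c^2-f^2.$$
If $h^2>0$, the value of $\cS$ between $(c,h)$ and $(\pm e,0)$ is $\pm x$, and between $(c,h)$ and $(\pm f,0)$ it is $\pm y$. So all the vertical components of $(2)$ vanish. For $y>0$, the horizontal components are
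$$2xe\,\mu+2yf\,\nu=g(2c),\qquad g(2f)\,\nu=2cy+\bigl(g(e-f)-g(e+f)\bigr)\mu,\eqno(12)$$
$$Z:=-2cx+g(2e)\,\mu+\bigl(g(e-f)+g(e+f)\bigr)\nu=0.$$

At $y=0$ we have $f=0$, $e^2=U(x)-1$ and $h^2=1-c^2$. As $x\to0$, $e\to0$ and $4c^2\to2p/(p+1)<1$. Let $x_*$ be the first value of $x$ where $2c=1$ or $2e=1$. The function
$$Z_0(x)=\frac{2c}{x}\bigl(\cS(2c)\cS(2e)-x^2\bigr)$$
is positive near $0$ and negative at $x_*$. Choose $0<x'<x''<x_*$ with $Z_0(x')>0>Z_0(x'')$.

Now let $y\to0^+$, with $x\in[x',x'']$. Then $h^2>0$ for small $y$, and $g(2f)\to+\infty$. The solution of the linear system $(12)$ satisfies $\mu\to g(2c)/(2xe)>0$ and $\nu\to0$, uniformly in $x$. As $g$ is decreasing, the second equation in $(12)$ gives $\nu>0$. Finally $Z\to Z_0$. So for each small $y>0$, $Z$ vanishes at some $x\in]x',x''[$, and this gives the required central configuration.

\end{document}
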